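\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pconv}{\overset{p}{\rightarrow}}
\newcommand{\bl}{\beta_{\mathrm{long}}}
\newcommand{\bmed}{\beta_{\mathrm{med}}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{\textbf{An Impossibility Theorem for Equal Selection,\\ and an Optimal Sensitivity Analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regression estimate is commonly called robust if it survives omitted variables that are as important as the included controls. Diegert, Masten, and Poirier (2025) proposed two axioms, consistency and monotonicity, for the sensitivity parameters used in this comparison. We study all continuous parameters that are unaffected by linear recoding of the controls and by the addition of pure noise. We first determine what the axioms require of them. We then prove that no consistent parameter can ever certify robustness. For every nondegenerate observed variance matrix and every number $b$, there are two omitted variables that move the coefficient to $b$ while all consistent parameters report exactly equal selection. A version of this result holds in nonparametric models. The obstruction is suppression among the covariates. Once suppression is bounded, a single sensitivity analysis is tightest among all valid analyses based on such parameters. We give its bounds and its breakdown point in closed form.
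\end{abstract}

\section{Introduction}

Altonji, Elder, and Taber (2005) suggested that an estimate deserves some trust if it would survive omitted variables that matter as much as the included controls. Since Oster (2019), this ``equal selection'' test has been routine. The researcher picks a sensitivity parameter that compares unobservables with observables and finds the smallest value at which the conclusion can be overturned. The result is called robust if this breakdown point exceeds 1.

There are many such parameters. Diegert, Masten, and Poirier (2025), henceforth DMP, gave a formal way to choose among them. They treat the observed controls as a random draw from a large pool of covariates. A parameter is \emph{consistent} if it tends to 1 when half of the pool is observed. It is \emph{monotonic} if, in addition, its limit is below 1 when more than half is observed and above 1 when less than half is. DMP check six parameters one at a time, find that Oster's fails both tests, and recommend any parameter that passes. This leaves two questions. Which parameters pass? And does a parameter that passes give a useful robustness check?

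We study these questions for all continuous parameters that are \emph{invariant}, meaning that linear recoding of the controls and the addition of pure noise do not affect them. All eleven parameters surveyed by DMP are invariant. Our main result is that \textbf{no consistent parameter can ever certify that a result is robust to equal selection.} It is the second of three findings.
\begin{enumerate}
\item \emph{Characterization.} Covariate sampling imposes exactly one restriction on the relation between observables and unobservables, a linear condition that we call balance. The axioms are sign restrictions on balanced variance matrices. For the treatment equation, every monotonic parameter agrees with DMP's parameter $r_X$ about whether selection on unobservables exceeds selection on observables.
\item \emph{Impossibility.} Balance has no identifying power. Even if every consistent parameter is known to equal 1, the identified set for the coefficient is the whole real line.
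\item \emph{Optimality.} The obstruction is suppression, that is, negative correlation between the observed and unobserved indices. If suppression is bounded, one parameter satisfies both axioms and gives the tightest valid bounds at every threshold.
\end{enumerate}

\subsubsection*{Implications for Applied Researchers}

A breakdown point above 1 proves that the parameter used to compute it is inconsistent. Such a finding rests on something besides equal selection, and that extra assumption should be stated. One natural choice is that the observed and unobserved indices are not negatively correlated. The best available check then compares two $2\times2$ matrices: the variance of outcome and treatment explained by the controls, and the additional variance explained by the omitted variables. Proposition \ref{prop:formula} gives the resulting bounds. They remain valid when the researcher adds hand-picked controls to the random ones.

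\subsubsection*{Implications for Theoretical Researchers}

No new invariant parameter can be both consistent and informative. Moving to nonparametric, instrumental variable, or difference-in-differences models does not help (Theorem \ref{thm:np}). Progress requires either a restriction on the covariates or a method that gives up invariance and uses the individual controls.

\subsubsection*{Overview of the Results}

Section \ref{sec:setup} states the model and the axioms. Section \ref{sec:char} identifies the variance matrices that covariate sampling can produce and derives the characterization. Section \ref{sec:imp} gives the impossibility theorem, section \ref{sec:opt} the optimal analysis, and section \ref{sec:np} the nonparametric result. Proofs are in the appendix.

\subsubsection*{Related Literature}

The design, the two axioms, and the form of our regularity conditions come from DMP. Random selection of covariates goes back to Altonji, Elder, and Taber (2005). Altonji, Conley, Elder, and Taber (2019) combine it with a factor model, and Loh and Vansteelandt (2021) extrapolate over subsets of the controls. Methods that use the individual controls in these ways are not invariant, and our theorems do not cover them.

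The closest precedent for the impossibility theorem is Theorem 1 of Diegert, Masten, and Poirier (2026). It shows that the assumption $r_X\le\bar r$ gives infinite bounds once $\bar r^2\ge 1-R^2_{X\sim W_1}$. That result concerns one parameter. It leaves open whether another consistent parameter, or several together, could do better. We show that none can.

The closest precedent for the characterization is Pratt (1987). He derived the product of a regressor's coefficient and its covariance with the dependent variable as a measure of importance. His axioms combine invariance with a counting rule for sums of symmetric variables. Part 3 of Corollary \ref{cor:unique} is a covariate sampling version of his result, and our equicorrelated blocks play the role of his symmetric sums. We also need ordinal axioms, two dependent variables, and covariates with zero coefficients.

Krauth (2016), Oster (2019), and Cinelli and Hazlett (2020) obtain finite bounds by comparing the controls with residualized omitted variables. Our optimal analysis belongs to this family. Like Cinelli and Hazlett, we use the fact that a single omitted variable is the worst case. Chernozhukov et al.\ (2022) and Wang et al.\ (2026) extend their approach to nonparametric and difference-in-differences models. On suppression, see Conger (1974).

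\subsubsection*{Notation Remarks}

$A^{\perp B}$ is the residual from the linear projection of $A$ on $(1,B)$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite, and $A\prec B$ that it is positive definite. $\iota$ is a vector of ones. Entries of $2\times2$ matrices are indexed by $Y$ and $X$.

\section{The Regressions, the Design, and the Axioms}\label{sec:setup}

Let $Y$ be an outcome, $X$ a treatment, $W_1$ a vector of observed covariates, and $W_2$ a vector of unobserved ones. Let $W=(W_1,W_2)$ and $Z=(Y,X)'$. For parameters that do not involve the outcome we may instead take $Z=X$. Write $m=\dim Z$.

A \emph{configuration} is a positive definite matrix $M=\var(Z,W_1,W_2)$, where $W_1$ and $W_2$ have any finite dimensions. Let $\Pi=\var(W)^{-1}\cov(W,Z)$ and split the fitted value into an observed and an unobserved index:
\[
F=\Pi'W=\Pi_1'W_1+\Pi_2'W_2=F_1+F_2 .
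\]
The $X$ component of $F_j$ is $\pi_j'W_j$, where $(\pi_1,\pi_2)$ are the coefficients from the regression of $X$ on $(1,W)$. Define
\[
\Omega=\var(Z),\quad \Gamma=\var(F),\quad V=\var(Z^{\perp W_1}),\quad G=\Omega-V,\quad \Delta=\Gamma-G .
\]
Thus $G$ is the variance explained by the controls and $\Delta$ is the additional variance explained by the omitted variables. The data reveal $\Omega$, $V$, and $G$. The matrix $\Delta$ can be anything with $0\preceq\Delta\prec V$. The coefficients on $X$ in the regressions of $Y$ on $(1,X,W_1)$ and on $(1,X,W)$ are
\[
\bmed=\frac{V_{XY}}{V_{XX}},\qquad \bl=\frac{V_{XY}-\Delta_{XY}}{V_{XX}-\Delta_{XX}} .
\]
We consider configurations with $\Gamma\succ0$ throughout.

\begin{definition}\label{def:par}
Two configurations are \emph{equivalent} if they are linked by a finite sequence of the following operations:
\begin{enumerate}
\item applying an invertible linear map to $W_1$ or to $W_2$;
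\item adding to, or deleting from, $W_1$ or $W_2$ a variable that is uncorrelated with all other variables.
\end{enumerate}
A \emph{sensitivity parameter} is a function $\theta(M)\in[0,\infty]$ that is constant across equivalent configurations and continuous in $M$ for fixed dimensions.
\end{definition}

These operations change no coefficient on $X$ and no R-squared. The first occurs, for example, when a researcher changes the reference category of a set of dummies. Examples of sensitivity parameters are
\[
r_X=\sqrt{\frac{\var(\pi_2'W_2)}{\var(\pi_1'W_1)}},\qquad k_X=\frac{\Delta_{XX}}{G_{XX}},\qquad \varrho=\left|\frac{s_2}{s_1}\right| \ \text{ with } s_j=\cov(X,\pi_j'W_j).
\]
They are due to Diegert, Masten, and Poirier (2026), Cinelli and Hazlett (2020), and Pratt (1987). Signed parameters enter through their absolute values. Some parameters, including Oster's, have the form $0/0$ at certain configurations. Our conclusions about $\theta(M)$ use continuity only at $M$, so they apply to these parameters at every point of continuity.

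\subsubsection*{Covariate Sampling}

There is a pool $W=(W^1,\dots,W^K)$ with $\var(Z,W)\succ0$. A uniformly random subset $S$ of size $d_1$ is observed, and $d_2=K-d_1$. As $K\to\infty$,
\[
d_2/d_1\to r\in(0,\infty),\qquad p=\frac1{1+r},\qquad q=1-p .
\]
Let $M(S)$ be the resulting configuration and $\theta(S)=\theta(M(S))$. Let $F^i\in\R^m$ be the contribution of $W^i$ to $F$, so that $F=\sum_iF^i$. Let $D=\sum_i\var(F^i)$.

\begin{definition}\label{def:adm}
A sequence of pools is \emph{admissible} if
\begin{enumerate}
\item $(\Omega,\Gamma,D)\to(\Omega_\infty,\Gamma_\infty,D_\infty)$, where $0\prec\Gamma_\infty\prec\Omega_\infty$ and $D_\infty\succ0$;
\item $\sum_i\|\cov(Z,F^i)\|^2\to0$ and $\sum_{i,j}\|\cov(F^i,F^j)\|^2\to0$.
\end{enumerate}
\end{definition}

The second condition says that no covariate, and no pair of covariates, dominates. Admissible sequences satisfy DMP's high level assumptions on the pool. (Their law of large numbers condition follows from the mean square convergence shown in the proof of Theorem \ref{thm:sampling}.) The first two properties below are therefore implied by DMP's versions. Each must hold for every admissible sequence.

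\begin{property}[Consistency]
If $d_1=d_2$, then $\theta(S)\pconv1$.
\end{property}

\begin{property}[Monotonicity]
$\theta(S)$ converges in probability to a constant, which is below, equal to, or above 1 according as $r$ is.
\end{property}

We add a minimal requirement of usefulness. Given $\var(Y,X,W_1)$, the \emph{identified set under $\theta\le t$} is the set of values of $\bl$ over all configurations that extend this matrix and satisfy $\theta\le t$. We consider observed matrices with $G\succ0$. This means that the fitted values of $Y$ and $X$ on the controls are not collinear, which is the generic case with two or more controls.

\begin{property}[Informativeness]
For at least one observed matrix with $G\succ0$, the identified set under $\theta\le1$ is not all of $\R$.
\end{property}

\section{What Do the Axioms Require?}\label{sec:char}

\begin{definition}
Let $N=F_1-pF$. A configuration is \emph{balanced at $r$} if $\cov(N,Z)=0$, or equivalently if $\cov(F_1,Z)=p\,\Gamma$. In that case let $D(M)=\var(N)/(pq)$.
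\end{definition}

Balance says that the observed index accounts for a share $p$ of every entry of $\Gamma$. Random sampling produces balance, and it imposes nothing else.

\begin{theorem}[The reach of covariate sampling]\label{thm:sampling}
Fix $r\in(0,\infty)$.
\begin{enumerate}
\item For every admissible sequence, $\cov(N,Z)\pconv0$ and $\var(N)\pconv pq\,D_\infty$.
\item Let $M$ be balanced at $r$, with blocks of dimensions $n_1$ and $n_2$. There is an admissible sequence with $\Gamma_\infty=\Gamma(M)$ and $D_\infty=D(M)$ that has the following property. On events whose probability tends to $p^{n_1-m}q^{n_2-m}>0$, the configuration $M(S)$ is equivalent to a matrix $M_K(S)$ of the same dimensions as $M$, and $M_K(S)\pconv M$.
\end{enumerate}
\end{theorem}

The pool in part 2 has $m$ large equicorrelated blocks, which reproduce the indices $F_1$ and $F_2$. It also has finitely many covariates with zero coefficients, which reproduce the rest of $W_1$ and $W_2$.

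The theorem yields necessary conditions for every sensitivity parameter. For the converse we use two subclasses. Call $\theta$ an \emph{index parameter} if replacing $(W_1,W_2)$ by $(F_1,F_2)$ leaves it unchanged whenever the result is a configuration. Examples are $r_X$ and $\varrho$. Call $\theta$ \emph{stable} if, along admissible sequences, $\theta(S)$ changes by $o_p(1)$ under the following perturbation: $\var(W)$ is replaced by a matrix between $(1-\varepsilon)\var(W)$ and $(1+\varepsilon)\var(W)$, where $\varepsilon=o_p(1)$, while $\Pi$ and $\var(Z^{\perp W})$ are held fixed. Every uniformly continuous function of $\Delta$ and $\var(Z,F_1,F_2)$ is stable.

\begin{theorem}[Characterization]\label{thm:char}
Let $\theta$ be a sensitivity parameter. Consider two conditions:
\begin{enumerate}
\item[(a)] $\theta(M)=1$ for every $M$ balanced at 1.
\item[(b)] $\sgn(\theta(M)-1)=\sgn(r-1)$ for every $r$ and every $M$ balanced at $r$.
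\end{enumerate}
Property 1 implies (a), and Property 2 implies (b). Conversely, (a) implies Property 1 if $\theta$ is stable or an index parameter, and (b) implies Property 2 if $\theta$ is an index parameter.
\end{theorem}

When $Z=X$, balance is a single equation, and the axioms leave no freedom about the benchmark.

\begin{corollary}[Uniqueness]\label{cor:unique}
Let $Z=X$. At every configuration with $s_1,s_2>0$, the following hold.
\begin{enumerate}
\item If $\theta$ satisfies Property 1, then $\theta=1$ whenever $r_X=1$.
\item If $\theta$ satisfies Property 2, then $\sgn(\theta-1)=\sgn(r_X-1)$.
\item If $\theta(S)\pconv\varphi(r)$ for a function $\varphi$ that does not depend on the pool, then $\theta=\varphi(\varrho)$.
\end{enumerate}
Along admissible sequences, $\Prob(s_1,s_2>0)\to1$ and $\varrho(S)\pconv r$.
\end{corollary}

DMP conjecture that finer features of the sampling distribution will separate the parameters that satisfy both axioms. Such parameters can differ in spread, as $r_X$ and $r_X^2$ do. For the treatment equation, however, any two of them lie on the same side of 1 with probability approaching one.

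Treating the two blocks symmetrically is not enough for consistency. Let $A_1,A_2,\eta_1,\eta_2$ be uncorrelated with unit variances, and set
\[
X=A_1+A_2+\eta_1,\qquad W_1=(A_1,\ A_1+A_2+\eta_2),\qquad W_2=A_2 .
\]
Then $r_X=1$, but $R^2_{X\sim W_2}/R^2_{X\sim W_1}=2/3$ and $k_X=1/3$. Both of these ratios are therefore inconsistent.\footnote{DMP's Theorem 5 states that $k_X$ is consistent when the covariates have common covariance $\alpha/K$. The limit derived there equals 1 at $r=1$ only if $\alpha=0$, so that conclusion needs correcting.}

\section{Can a Consistent Parameter Bound the Bias?}\label{sec:imp}

From now on $Z=(Y,X)'$.

\begin{theorem}[Impossibility]\label{thm:imp}
Fix any observed matrix $\var(Y,X,W_1)\succ0$ with $G\succ0$. For every $r\in(0,\infty)$ and every matrix $\Delta$ with $0\prec\Delta\prec V$, there is a two-dimensional $W_2$ that generates this $\Delta$ and makes the configuration balanced at $r$. Consequently, for every $b\in\R$:
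\begin{enumerate}
\item There is a configuration extending the observed matrix at which $\bl=b$ and every sensitivity parameter satisfying Property 1 equals 1.
\item There is another at which $\bl=b$ and every sensitivity parameter satisfying Property 2 is strictly below 1.
\end{enumerate}
In particular, no sensitivity parameter satisfies both Property 1 and Property 3.
\end{theorem}

The breakdown point of a consistent parameter is thus at most 1, whatever the data. That of a monotonic parameter is below 1. Combining parameters does not help, because one configuration serves for all of them. Nor does equal selection sharpen other assumptions, such as a cap on the long regression's R-squared, because it excludes no positive definite $\Delta$. A parameter whose limit $\varphi(r)$ does not depend on the pool fares worse still. Its identified set is $\R$ at the threshold $\varphi(r)$ for every $r>0$.

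For intuition, suppose that $\var(W)=I+\alpha\iota\iota'/K$ with $\alpha>-1$, and that all covariates have the same coefficient. The two halves of the pool are interchangeable, so a consistent parameter must report equal selection. Yet the observed half explains only a fraction $(1+\alpha)/(2+\alpha)$ of the variance explained by the whole pool. This fraction can be any number in $(0,1)$. When $\alpha<0$, the halves suppress each other, and each reveals little until the other is included.

The pools needed for Theorem \ref{thm:imp} are just as simple. After recoding and deleting noise, $W_1$ has dimension two. Theorem \ref{thm:sampling} then uses only two equicorrelated blocks, and its events have probability approaching one.

None of the three requirements can be dropped. The parameter $r_X$ is invariant and consistent. The parameter $k_X$ is invariant and informative, since $k_X\le1$ gives finite bounds when $G_{XX}<V_{XX}$. The function $\max\{\varrho,\,k_X/\dim W_1\}$ has all three properties, because $k_X(S)=O_p(1)$ by Theorem \ref{thm:opt} below. But it is not invariant: padding the controls with noise can lower it.

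\section{What Should Researchers Report Instead?}\label{sec:opt}

The example suggests limiting suppression. For $c>0$, let $\mathcal D_c$ be the class of admissible sequences with
\begin{equation}\label{eq:c}
D_\infty\preceq c\,\Gamma_\infty .
\end{equation}
By Theorem \ref{thm:sampling}, $\cov(u'F_1,u'F_2)\pconv pq\,u'(\Gamma_\infty-D_\infty)u$. So $c=1$ says that, for every linear combination of outcome and treatment, the observed and unobserved indices are not negatively correlated in the limit. Arbitrarily strong positive correlation is allowed. Condition \eqref{eq:c} also holds whenever the correlation matrix of the pool has no eigenvalue below $1/c$.

Define
\[
\ell=\max_{u\ne0}\frac{u'\Delta u}{u'Gu},\qquad \theta^*=\max\{\varrho,\ \ell/c\}.
\]
The parameter $\ell$ is the largest value of the Cinelli--Hazlett ratio $k_X$ when $X$ is replaced by a linear combination of $Y$ and $X$. Since $1/(1+\ell)$ is the smallest eigenvalue of $\Gamma^{-1}G$, both $\ell$ and $\theta^*$ satisfy Definition \ref{def:par}. Given the observed matrix, let
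\[
\tau(b)=\inf\{\ell:\ 0\preceq\Delta\prec V,\ \bl=b\}.
\]
Call a pair $(\theta,t)$ \emph{valid for $(r,c)$} if $\theta(S)\le t+o_p(1)$ for every sequence in $\mathcal D_c$ when $d_2/d_1\to r$. For $r=1$ we require this only when $d_1=d_2$.

\begin{theorem}[The optimal sensitivity analysis]\label{thm:opt}
Fix $c>0$ and $r\in(0,\infty)$.
\begin{enumerate}
\item On $\mathcal D_c$, $\ell(S)\le rc+o_p(1)$ and $\theta^*(S)\pconv r$. Hence $\theta^*$ satisfies Properties 1 and 2 on $\mathcal D_c$, and both $(\ell,rc)$ and $(\theta^*,r)$ are valid. The bound on $\ell$ also holds if $S$ is enlarged by any rule whatsoever.
\item Fix an observed matrix with $G\succ0$. The identified sets under $\ell\le rc$ and under $\theta^*\le r$ are contained in $\{b:\tau(b)\le rc\}$.
\item The identified set of every valid pair contains $\{b:\tau(b)<rc\}$. This remains true if any collection of valid pairs is imposed jointly.
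\end{enumerate}
\end{theorem}

Apart from points where $\tau(b)=rc$, no valid analysis excludes a value of $\bl$ that $\ell\le rc$ permits. This holds for every observed matrix and every $(r,c)$ at once. Only the product $t=rc$ matters, so the researcher has a single number to discuss. The term $\varrho$ makes $\theta^*$ satisfy the axioms but does not affect these bounds.

The analysis has a closed form. Let $\beta_{\mathrm{short}}=\Omega_{XY}/\Omega_{XX}$ and $e_X=(0,1)'$.

\begin{proposition}[Breakdown point and bounds]\label{prop:formula}
Suppose $G\succ0$.
\begin{enumerate}
\item $\tau(\bmed)=0$. For $b\ne\bmed$, let $u=(1,-b)'$, $v=V_{XX}(\bmed-b)$, $g_b=u'Gu$, and $h_b=e_X'Gu$. Then
\[
\tau(b)=\min_{v^2/(u'Vu)\,\le\,w\,\le\,V_{XX}}\ \frac{g_bw-2h_bv+G_{XX}v^2/w}{\det G}.
\]
The minimizer is the point of the interval nearest to $w^*=|v|\sqrt{G_{XX}/g_b}$. Moreover,
\begin{equation}\label{eq:tau}
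\tau(b)\ge\frac{2|v|}{\sqrt{G_{XX}g_b}+\sgn(v)h_b},
\end{equation}
with equality if $w^*$ lies in the interval.
\item Let $h=\Omega_{XX}(\beta_{\mathrm{short}}-\bmed)$ and $t>0$. If $tG_{XX}<V_{XX}$, then $\ell\le t$ implies that the bias $\bmed-\bl$ lies between the two numbers
\begin{equation}\label{eq:bounds}
\frac{t\left(h\pm\sqrt{h^2+(1-tG_{XX}/V_{XX})\det G}\right)}{2\,(V_{XX}-tG_{XX})}.
\end{equation}
If $tG\prec V$, every value between them is attained.
\end{enumerate}
\end{proposition}

The matrices $\Delta$ with $\ell\le t$ form a convex set containing 0, so the identified set is an interval containing $\bmed$. Hence $\tau(0)$ is the breakdown point for the sign of the coefficient. When $\bmed>0$ and \eqref{eq:tau} binds,
\[
\tau(0)=\frac{2V_{XY}}{\sqrt{G_{XX}G_{YY}}+G_{XY}} .
\]
If $\tau(0)>1$, the sign survives equal selection without suppression.

As an illustration, let
\[
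G=\begin{pmatrix}0.2&0.1\\0.1&0.2\end{pmatrix},\qquad V=\begin{pmatrix}0.8&0.3\\0.3&0.8\end{pmatrix},
\]
so that $\bmed=0.375$. With $r=c=1$, the optimal bounds are $\bl\in[0.227,0.481]$, and $\tau(0)=2$. Without a limit on suppression, $\Delta=3G$ gives $\bl=0$ under equal selection. The pool that generates it has two blocks, with within-block correlations of about $-4/(3K)$.

\section{Beyond Linear Regression}\label{sec:np}

Now let $Z$ be any random vector. It may contain potential outcomes, treatments, instruments, or outcomes from several periods. Let $O$ be the observed function of $Z$. Let $\theta$ be any real function of the joint distribution of $(Z,W_1,W_2)$. Call it invariant if it is unchanged by invertible linear maps of $W_1$ or $W_2$, and by adding an independent standard normal variable to either block. We do not assume continuity.

We require consistency only on very simple pools. They consist of two independent Gaussian blocks of size $L=K/2$, with variance matrices $I+\alpha_j\iota\iota'/L$ and $\alpha_j>-1$. The distribution of $Z$ given $W$ is a fixed function of the two standardized block sums. Call $\theta$ consistent if $\theta(S)\pconv1$ on all such pools when $d_1=d_2$.

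A \emph{reference model} is a distribution of $(Z,U_1,U_2)$ in which $U_1$ and $U_2$ are independent standard normals and $U_1$ has a density conditional on $O$. Think of $U_1$ as an observed control and $U_2$ as a confounder of unrestricted strength.

\begin{theorem}[Nonparametric impossibility]\label{thm:np}
Let $\theta$ be invariant and consistent. For every reference model and every $\varepsilon>0$, there are $W_1,W_2\in\R^2$, defined jointly with $(Z,U_1,U_2)$, such that:
\begin{enumerate}
\item $|\theta-1|<\varepsilon$.
\item $(U_1,U_2)$ is a linear function of $W=(W_1,W_2)$, and $Z$ is independent of $W$ given $(U_1,U_2)$.
\item The distribution of $(O,W_1)$ is within $\varepsilon$ in total variation of that of $(O,U_1,\xi)$, where $\xi$ is an independent standard normal.
\end{enumerate}
\end{theorem}

By part 2, any identifying assumption on the distribution of $Z$ given $(U_1,U_2)$ also holds given $W$. This includes unconfoundedness, instrument exogeneity, and parallel trends. Causal effects defined by the distribution of $Z$ are unchanged. By part 3, the observed data are nearly the same as in the reference model.

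For example, let $X$ be binary and $Y\in[0,1]$, and fix the distribution of $(Y,X,U_1)$. Any $b$ within the worst case bounds of Manski (1990) is the average treatment effect under some compatible distribution of $(Y(0),Y(1),X,U_1)$. The potential outcomes can be written as a function of $U_1$ and an independent normal $U_2$, so unconfoundedness holds given $(U_1,U_2)$.

Now take a confidence set, based on $n$ observations, with coverage $1-a$ in every model that satisfies $|\theta-1|<\varepsilon_0$ and unconfoundedness given $W$. When the data are drawn from $(Y,X,U_1,\xi)$, it contains $b$ with probability at least $1-a-n\varepsilon$, for every $\varepsilon<\varepsilon_0$. It therefore contains each point of the worst case bounds with probability at least $1-a$, at every sample size. This last step follows Bahadur and Savage (1956).

\section{Conclusion}

Consistency is what entitles a researcher to read the value 1 as equal selection. For invariant parameters, it also guarantees that the value 1 carries no information about the bias. Equal selection becomes informative once suppression is bounded, and the choice among invariant sensitivity analyses then has a single best answer, given by Proposition \ref{prop:formula}.

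Our results concern population variance matrices and the invariant class. The bound $c$ is an assumption. Methods that use the correlations among individual controls are outside the class and may do better.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Altonji, J., T. Conley, T. Elder, and C. Taber (2019): ``Methods for Using Selection on Observed Variables to Address Selection on Unobserved Variables,'' working paper.

Altonji, J., T. Elder, and C. Taber (2005): ``Selection on Observed and Unobserved Variables: Assessing the Effectiveness of Catholic Schools,'' \emph{Journal of Political Economy}, 113, 151--184.

Bahadur, R., and L. Savage (1956): ``The Nonexistence of Certain Statistical Procedures in Nonparametric Problems,'' \emph{Annals of Mathematical Statistics}, 27, 1115--1122.

Chernozhukov, V., C. Cinelli, W. Newey, A. Sharma, and V. Syrgkanis (2022): ``Long Story Short: Omitted Variable Bias in Causal Machine Learning,'' arXiv:2112.13398.

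Cinelli, C., and C. Hazlett (2020): ``Making Sense of Sensitivity: Extending Omitted Variable Bias,'' \emph{Journal of the Royal Statistical Society B}, 82, 39--67.

Conger, A. (1974): ``A Revised Definition for Suppressor Variables,'' \emph{Educational and Psychological Measurement}, 34, 35--46.

Diegert, P., M. Masten, and A. Poirier (2025): ``An Axiomatic Approach to Comparing Sensitivity Parameters,'' arXiv:2504.21106, version of February 2026.

Diegert, P., M. Masten, and A. Poirier (2026): ``Assessing Omitted Variable Bias when the Controls are Endogenous,'' arXiv:2206.02303, version of February 2026.

Krauth, B. (2016): ``Bounding a Linear Causal Effect Using Relative Correlation Restrictions,'' \emph{Journal of Econometric Methods}, 5, 117--141.

Loh, W., and S. Vansteelandt (2021): ``Sensitivity Analysis for Unmeasured Confounding via Effect Extrapolation,'' arXiv:2102.01935.

Manski, C. (1990): ``Nonparametric Bounds on Treatment Effects,'' \emph{American Economic Review}, 80, 319--323.

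Oster, E. (2019): ``Unobservable Selection and Coefficient Stability: Theory and Evidence,'' \emph{Journal of Business \& Economic Statistics}, 37, 187--204.

Pratt, J. (1987): ``Dividing the Indivisible: Using Simple Symmetry to Partition Variance Explained,'' in \emph{Proceedings of the Second International Tampere Conference in Statistics}, 245--260.

Wang, J., P. Sant'Anna, V. Chernozhukov, and C. Cinelli (2026): ``Omitted Variable Bias in Difference-in-Differences Designs,'' arXiv:2609.19386.
\par\endgroup

\appendix
\section{Proofs for Section \ref{sec:char}}

All variables have mean zero, without loss of generality. Since $Z-F$ is uncorrelated with $W$, we always have $\cov(N,Z)=\cov(N,F)$.

\begin{proof}[Proof of Theorem \ref{thm:sampling}, part 1]
Let $p_K=d_1/K$, $\epsilon_i=1\{i\in S\}-p_K$, and $N_K=\sum_i\epsilon_iF^i$. Since $N=N_K+(p_K-p)F$, it suffices to treat $N_K$. For constants $c_i$ with average $\bar c$,
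\begin{equation}\label{eq:lin}
\Exp\Big(\sum_i\epsilon_ic_i\Big)^2=\frac{d_1d_2}{K(K-1)}\sum_i(c_i-\bar c)^2\le\sum_ic_i^2 .
\end{equation}
Apply this to each entry of $\cov(F^i,Z)$. By Definition \ref{def:adm}, $\cov(N_K,Z)\to0$ in mean square.

Next fix $u\in\R^m$ and let $c_{ij}=\cov(u'F^i,u'F^j)$. Since $\epsilon_i^2=p_K(1-p_K)+(1-2p_K)\epsilon_i$,
\[
\var(u'N_K)=p_K(1-p_K)\,u'Du+(1-2p_K)\sum_i\epsilon_ic_{ii}+\sum_{i\ne j}\epsilon_i\epsilon_jc_{ij}.
\]
The first term tends to $pq\,u'D_\infty u$. The second tends to 0 in mean square by \eqref{eq:lin}. For the third, the $\epsilon_i$ are exchangeable, bounded by 1, and sum to zero. So for distinct indices,
\begin{align*}
(K-2)\,\Exp\,\epsilon_i^2\epsilon_j\epsilon_k&=-\Exp\,\epsilon_i^3\epsilon_j-\Exp\,\epsilon_i^2\epsilon_j^2,\\
(K-3)\,\Exp\,\epsilon_i\epsilon_j\epsilon_k\epsilon_l&=-3\,\Exp\,\epsilon_i^2\epsilon_j\epsilon_k .
\end{align*}
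Expand the square of the third term and group pairs of pairs by whether they share two, one, or no indices. Its second moment is at most
\[
2\sum_{i,j}c_{ij}^2+\frac{8}{K-2}\sum_i\Big(\sum_j|c_{ij}|\Big)^2+\frac{6}{(K-2)(K-3)}\Big(\sum_{i,j}|c_{ij}|\Big)^2 .
\]
By the Cauchy--Schwarz inequality, this is $O(\sum_{i,j}c_{ij}^2)=o(1)$. As $u$ was arbitrary, $\var(N_K)\to pq\,D_\infty$ in mean square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampling}, part 2]
\emph{Step 1: A normal form for $M$.} We have $N=qF_1-pF_2$. If $u'N=0$, then $\var(W)\succ0$ forces $u'F_1=u'F_2=0$, and $\Gamma\succ0$ then gives $u=0$. Hence $D(M)\succ0$. Choose an invertible $T$ with
\[
TD(M)T'=I,\qquad T\Gamma T'=\diag(1+\alpha_1,\dots,1+\alpha_m),
\]
where each $\alpha_j>-1$. Let $f=TF$ and $\nu=TN/\sqrt{pq}$. Then $\var(\nu)=I$ and
\begin{equation}\label{eq:normal}
TF_1=pf+\sqrt{pq}\,\nu,\qquad TF_2=qf-\sqrt{pq}\,\nu .
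\end{equation}
For $j=1,2$, let $H_j$ be a basis of the linear combinations of $W_j$ that are uncorrelated with $N$. By balance, $\cov(F_1,N)=\var(N)$ and $\cov(F_2,N)=-\var(N)$. These matrices are nonsingular, so the span of $W_j$ is the direct sum of the spans of $F_j$ and $H_j$. Thus $H_j$ has dimension $n_j-m$, and $(TF_j,H_j)$ is an invertible recoding of $W_j$. The vector $(Z,f,H_1,H_2)$ has a positive definite variance matrix and is uncorrelated with $\nu$.

\emph{Step 2: The pool.} Let $L=\lfloor(K-n_1-n_2+2m)/m\rfloor$. For $j\le m$ and $k\le L$, let $\eta_{jk}$ be independent standard normals, independent of $(Z,f,H_1,H_2)$. Let $\bar\eta_j$ be their average over $k$, and define
\begin{equation}\label{eq:pool}
W^{jk}=f_j/\sqrt L+\eta_{jk}-\bar\eta_j .
\end{equation}
The pool consists of these $m$ blocks, the entries of $H_1$ and $H_2$, and fewer than $m$ independent noise variables that bring the total to $K$.

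The blocks are mutually uncorrelated. Block $j$ has variance matrix $I+\alpha_j\iota\iota'/L$ and sums to $\sqrt Lf_j$. Its span is generated by $f_j$ and $L-1$ contrasts of the $\eta_{jk}$. Hence the pool and $Z$ have a positive definite variance matrix, and the projection of $Z$ on the pool is still $F=T^{-1}f$. The contribution of $W^{jk}$ is the $j$th column of $T^{-1}$ times $W^{jk}/\sqrt L$. All other covariates contribute zero.

The matrices $\Omega$ and $\Gamma$ equal those of $M$, and $TDT'=\diag(1+\alpha_j/L)\to I$. Each $\cov(Z,F^i)$ and each $\var(F^i)$ is $O(1/L)$. Each $\cov(F^i,F^{i'})$ with $i\ne i'$ is $O(1/L^2)$. So the sequence is admissible, with $D_\infty=D(M)$.

\emph{Step 3: The sampled configuration.} Let $p_j$ be the observed fraction of block $j$, and let $q_j=1-p_j$. The hypergeometric distribution gives $p_j\pconv p$. Let $E_K$ be the event that all of $H_1$ is observed, none of $H_2$ is observed, and $0<p_j<1$ for each $j$. Then $\Prob(E_K)\to p^{n_1-m}q^{n_2-m}$.

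Fix a draw in $E_K$. The observed and unobserved sums of block $j$, divided by $\sqrt L$, are
\begin{equation}\label{eq:sums}
A_j=p_jf_j+\sqrt{p_jq_j}\,\tilde\nu_j,\qquad B_j=q_jf_j-\sqrt{p_jq_j}\,\tilde\nu_j .
\end{equation}
Here $\tilde\nu_j$ is a linear combination of the $\eta_{jk}$ with unit variance. Recode the observed part of block $j$ as $A_j$ together with orthonormal contrasts within that part. Recode the unobserved part in the same way. The contrasts are uncorrelated with each other and with all remaining variables, so they can be deleted, as can the noise variables.

Thus $M(S)$ is equivalent to $\var(Z,(A,H_1),(B,H_2))$. Now $(Z,f,H_1,H_2,\tilde\nu)$ has the same variance matrix as $(Z,f,H_1,H_2,\nu)$. Comparing \eqref{eq:sums} with \eqref{eq:normal}, this configuration is a continuous function of $(p_1,\dots,p_m)$ that equals the recoded $M$ at $(p,\dots,p)$. Undoing the recoding of Step 1 gives $M_K(S)$.
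\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
\emph{Necessity.} Let $M$ be balanced at $r$, and take the sequence from Theorem \ref{thm:sampling}. By invariance and continuity, for every neighborhood of $\theta(M)$,
\begin{equation}\label{eq:key}
\liminf_{K}\ \Prob\big(\theta(S)\text{ lies in this neighborhood}\big)>0 .
\end{equation}
So if $\theta(S)$ converges in probability to a constant, that constant is $\theta(M)$. This gives (a) and (b).

\emph{Sufficiency for index parameters.} By Theorem \ref{thm:sampling},
\begin{equation}\label{eq:J}
J:=\var(F,N)\pconv\begin{pmatrix}\Gamma_\infty&0\\0&pq\,D_\infty\end{pmatrix}\succ0 .
\end{equation}
Also $F_1=pF+N$ and $F_2=qF-N$, while $Z-F$ is uncorrelated with both and its variance tends to $\Omega_\infty-\Gamma_\infty\succ0$. Hence $\var(Z,F_1,F_2)$ converges in probability to a constant configuration $M_\infty$ that is balanced at $r$. It follows that $\theta(S)\pconv\theta(M_\infty)$. So (a) gives Property 1 and (b) gives Property 2.

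\emph{Sufficiency for stable parameters.} Let $d_1=d_2$ and $\Sigma=\var(W)$. Let $P$ be the $K\times2m$ matrix with $P'W=(F',N')'$, so that $J=P'\Sigma P$. Let $J_0$ be $J$ with its off-diagonal blocks set to zero. With probability approaching one, we can define
\[
\tilde\Sigma=\Sigma+\Sigma PJ^{-1}(J_0-J)J^{-1}P'\Sigma .
\]
The columns of $\Sigma^{1/2}PJ^{-1/2}$ are orthonormal. Hence $(1-\varepsilon)\Sigma\preceq\tilde\Sigma\preceq(1+\varepsilon)\Sigma$ for $\varepsilon=\|J^{-1/2}(J_0-J)J^{-1/2}\|$, which is $o_p(1)$ by \eqref{eq:J}. Moreover $P'\tilde\Sigma P=J_0$, so the perturbed configuration is balanced at 1. By (a), $\theta$ equals 1 there. Stability gives $\theta(S)\pconv1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Since $s_1+s_2=\Gamma$, a configuration with $s_1,s_2>0$ is balanced at $r=s_2/s_1=\varrho$. Also $s_j=\var(F_j)+\cov(F_1,F_2)$, so $s_2-s_1=\var(F_2)-\var(F_1)$. Hence $\sgn(\varrho-1)=\sgn(r_X-1)$. Parts 1 and 2 follow from Theorem \ref{thm:char}, and part 3 follows from \eqref{eq:key}. Finally, Theorem \ref{thm:sampling} gives $(s_1,s_2)\pconv(p\Gamma_\infty,q\Gamma_\infty)$.
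\end{proof}

\section{Proofs for Sections \ref{sec:imp}--\ref{sec:np}}

\begin{proof}[Proof of Theorem \ref{thm:imp}]
Choose an invertible $T$ with $TGT'=I$ and $T\Delta T'=\diag(k_1,k_2)$. Both $k_j$ are positive, and their maximum is $\ell$. Let $a$ be the projection of $TZ$ on $W_1$, so that $\var(a)=\cov(a,TZ)=I$. Let $\omega\in\R^2$ satisfy
\[
\var(\omega)=I,\qquad\cov(\omega,W_1)=0,\qquad\cov(TZ,\omega)=\diag(\sqrt{k_1},\sqrt{k_2}).
\]
The matrix $\var(Z,W_1,\omega)$ is positive definite because $\Delta\prec V$. Define the two omitted variables
\[
W_{2,j}=\big(1-p(1+k_j)\big)a_j+\sqrt{k_j}\,\omega_j,\qquad j=1,2 .
\]
Then $(W_1,W_2)$ is an invertible linear transformation of $(W_1,\omega)$. The projection of $TZ$ on it has components
\[
(TF)_j=a_j+\sqrt{k_j}\,\omega_j=p(1+k_j)a_j+W_{2,j}.
\]
Thus $T\Gamma T'=\diag(1+k_j)$, which means that $\Gamma-G=\Delta$. Also $(TF_1)_j=p(1+k_j)a_j$. Therefore $\cov(TF_1,TZ)=p\diag(1+k_j)=p\,T\Gamma T'$, and the configuration is balanced at $r$.

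For later use, $\var(TN)=\var(TF_1)-p^2\,T\Gamma T'=p^2\diag(k_j(1+k_j))$. Dividing by $pq$ gives
\begin{equation}\label{eq:DM}
D(M)\preceq(\ell/r)\,\Gamma .
\end{equation}

Given $b$, choose a positive definite matrix $Q_b$ whose $XY$ entry is $b$ times its $XX$ entry. For small $\varepsilon>0$, the matrix $\Delta=V-\varepsilon Q_b$ satisfies $0\prec\Delta\prec V$ and gives $\bl=b$. Apply the construction with $r=1$ for part 1, and with any $r<1$ for part 2. Theorem \ref{thm:char} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
\emph{Part 1.} We have $\Delta=\var(F^{\perp W_1})$, and $F_1$ is a linear function of $W_1$. So $\Delta\preceq\var(F-\lambda F_1)$ for every scalar $\lambda$. Take $\lambda=1/(p+qc)$ and write $F-\lambda F_1=(1-\lambda p)F-\lambda N$. By Theorem \ref{thm:sampling} and \eqref{eq:c},
\[
\var(F-\lambda F_1)\pconv(1-\lambda p)^2\Gamma_\infty+\lambda^2pq\,D_\infty\preceq\frac{q^2c^2+pqc}{(p+qc)^2}\,\Gamma_\infty=\frac{rc}{1+rc}\,\Gamma_\infty .
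\]
Hence the smallest eigenvalue of $\Gamma^{-1}G$ is at least $1/(1+rc)-o_p(1)$. This gives $\ell(S)\le rc+o_p(1)$. Since $\varrho(S)\pconv r$, we obtain $\theta^*(S)\pconv r$. Enlarging $S$ increases $G$ and leaves $\Gamma$ unchanged, so it cannot increase $\ell$.

\emph{Part 2.} Both assumptions imply $\ell\le rc$, and $\tau(\bl)\le\ell$ by definition.

\emph{Part 3.} Let $\tau(b)<rc$. There is a matrix $\Delta$ with $0\preceq\Delta\prec V$, $\bl=b$, and $\ell<rc$. Adding a small multiple of $Q_b$ preserves these conditions and makes $\Delta$ positive definite. Let $M$ be the configuration built from $(\Delta,r)$ in the proof of Theorem \ref{thm:imp}. By \eqref{eq:DM}, $D(M)\preceq c\,\Gamma$. The sequence that Theorem \ref{thm:sampling} associates with $M$ therefore lies in $\mathcal D_c$. If $(\theta,t)$ is valid, \eqref{eq:key} forces $\theta(M)\le t$. The configuration $M$ extends the observed matrix, has $\bl=b$, and does not depend on the pair $(\theta,t)$.
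\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
\emph{Part 1.} The choice $\Delta=0$ gives $\tau(\bmed)=0$. Let $b\ne\bmed$, so that $v=e_X'Vu\ne0$. The condition $\bl=b$ is equivalent to $e_X'\Delta u=v$.

Given such a $\Delta$, let $w=\Delta_{XX}>0$ and $z=\Delta e_X/\sqrt w$. The Cauchy--Schwarz inequality gives $zz'\preceq\Delta$. Also
\begin{equation}\label{eq:z}
e_X'z=\sqrt w,\qquad u'z=v/\sqrt w .
\end{equation}
So $zz'$ is feasible, gives $\bl=b$, and has no larger value of $\ell$. It suffices to minimize over matrices $zz'$, where $z$ is determined by $w>0$ through \eqref{eq:z}.

The matrix with columns $u$ and $e_X$ has determinant 1. In these coordinates,
\[
\ell=z'G^{-1}z=\frac{g_bw-2h_bv+G_{XX}v^2/w}{\det G},\qquad \det G=G_{XX}g_b-h_b^2 .
\]
The same calculation with $V$ in place of $G$ shows that $zz'\prec V$, or $z'V^{-1}z<1$, holds exactly when
\[
(w\,u'Vu-v^2)(w-V_{XX})<0 .
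\]
This describes the interior of the stated interval, which is nonempty because $V\succ0$. The objective is convex in $w$ with unconstrained minimizer $w^*$. Its value there is $2(|v|\sqrt{G_{XX}g_b}-h_bv)/\det G$, which equals the right side of \eqref{eq:tau}.

\emph{Part 2.} The case $b=\bmed$ is immediate. Otherwise, since $|h_b|<\sqrt{G_{XX}g_b}$, the right side of \eqref{eq:tau} is at most $t$ exactly when $(2v-th_b)^2\le t^2G_{XX}g_b$. This is equivalent to $4v^2-4tvh_b\le t^2\det G$.

Write $B=\bmed-b$, so that $v=V_{XX}B$. Since $G_{XY}-\bmed G_{XX}=\Omega_{XY}-\bmed\Omega_{XX}=h$, we have $h_b=h+BG_{XX}$. The inequality becomes
\[
4V_{XX}(V_{XX}-tG_{XX})B^2-4tV_{XX}hB-t^2\det G\le0 .
\]
Its leading coefficient is positive and its roots are \eqref{eq:bounds}. This proves the bounds. If $tG\prec V$ and the inequality holds, then the vector $z$ determined by $w^*$ satisfies $zz'\preceq tG\prec V$. So $b$ is attained.
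\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
Fix $\alpha_1,\alpha_2>-1$ and let $f_j=\sqrt{1+\alpha_j}\,U_j$. Define two blocks by \eqref{eq:pool}, with the $\eta_{jk}$ independent of $(Z,U_1,U_2)$. This is one of the pools on which $\theta$ is consistent. For large $K$ there is therefore a draw with $|\theta-1|<\varepsilon$ and $p_1,p_2\in[1/3,2/3]$.

Recode as in Step 3 of the proof of Theorem \ref{thm:sampling}. By normality, the contrasts are independent of all other variables, so they can be deleted. This leaves the sums in \eqref{eq:sums}, where $\tilde\nu_1$ and $\tilde\nu_2$ are independent standard normals, independent of $(Z,U_1,U_2)$. Let $W_1$ be $(A_1,A_2)$ scaled to unit variances, and let $W_2=(B_1,B_2)$. Part 1 holds by invariance. Part 2 holds because $A_j+B_j=f_j$ and $W$ is a function of $(U_1,U_2,\tilde\nu_1,\tilde\nu_2)$.

It remains to choose $\alpha_1$ and $\alpha_2$ so that part 3 holds for all $p_1,p_2\in[1/3,2/3]$. The components of $W_1$ are
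\[
W_{1,j}=\rho_jU_j+\sqrt{1-\rho_j^2}\;\tilde\nu_j,\qquad \rho_j^2=\frac{p_j(1+\alpha_j)}{1+p_j\alpha_j}.
\]
As $\alpha_1\to\infty$ and $\alpha_2\to-1$, we have $\rho_1\to1$ and $\rho_2\to0$, uniformly over these $p_j$. Take $\xi=\tilde\nu_2$. By the triangle inequality, the distance in part 3 is at most
\[
\Exp\,d_{\mathrm{TV}}\big(\mathcal N(\rho_2U_2,\,1-\rho_2^2),\ \mathcal N(0,1)\big)+d_{\mathrm{TV}}\big((O,W_{1,1}),\ (O,U_1)\big).
\]
The first term tends to 0 by dominated convergence. For the second, the conditional density of $W_{1,1}$ given $O$ is that of $U_1$ given $O$, dilated by $\rho_1$ and convolved with a normal density of variance $1-\rho_1^2$. It converges in $L^1$ to the conditional density of $U_1$ as $\rho_1\to1$. Averaging over $O$ shows that the second term also tends to 0. Choose $\alpha_1$ and $\alpha_2$ to make the sum less than $\varepsilon$, and then choose $K$ and the draw as above.
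\end{proof}

\end{document}
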